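# A computer-free classification of graphs with three eigenvalues and second largest eigenvalue at most 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Greaves and Koolen classified the connected nonregular graphs with three distinct eigenvalues and second largest eigenvalue at most 1. Their proof uses earlier classifications, a long case analysis and a computer search. We give an elementary, self-contained proof, based on comparing the neighbourhoods of two nonadjacent vertices.

## 1. Introduction

The *Petersen cone* is the Petersen graph with one new vertex joined to all the others. The *Fano graph* has as vertices the 7 points and 7 lines of the Fano plane. Any two lines are adjacent, no two points are adjacent, and each point is adjacent to the lines that miss it.

**Theorem** (Cheng, Greaves, Koolen [3]). *A connected nonregular graph with exactly three distinct eigenvalues and second largest eigenvalue at most 1 is a complete bipartite graph, the Petersen cone, or the Fano graph.*

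**Previous work.** Van Dam [4] classified the nonregular graphs with three eigenvalues and least eigenvalue at least $-2$. Cheng, Gavrilyuk, Greaves and Koolen [2] proved the theorem for graphs with two valencies.

The proof in [3] is the only proof of the full theorem that I know. It uses both of these results and the Bell–Rowlinson multiplicity bound. A long case analysis shows that the least eigenvalue of a counterexample is at least $-29$. A Magma computation lasting hours then treats more than 8000 candidate spectra, and four survivors are excluded by hand.

**What is new.** The contribution is the proof. It uses no computer, no earlier classification and no multiplicity bound. The prerequisites are linear algebra, the Perron–Frobenius theorem and interlacing. The search is replaced by two lists, of four cases and three cases.

The main new tools are exact degree formulas inside the symmetric difference of two neighbourhoods (Lemma 4) and a weighted double count (Lemma 7).

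**Borrowed ideas.** Everything borrowed is reproved here.

- The weights of Section 2 and Lemma 1 are known [2, 3, 4], as is the relation $ab=2t$ in Step 4 [2].
- The bilinear form of Section 3 is due to Neumaier and Seidel [5]. See also [1], which announces a result related to Lemma 3(b).
- The first half of Lemma 3(a) and the discriminant argument in Step 2 come from [3].

## 2. Weights

Let $\Gamma$ satisfy the hypotheses of the theorem. Let it have $n$ vertices, adjacency matrix $A$ and eigenvalues $s>\theta>-t$. It contains an induced path on three vertices, so $\theta\ge0$ and $t\ge\sqrt2$.

Write $N(x)$ for the neighbourhood of $x$, $d_x$ for its degree, and $H(x)$ for the set of non-neighbours of $x$ other than $x$. Vertex sets are identified with induced subgraphs. Put $d_X(z)=|N(z)\cap X|$. For a vector $g$, put $g(X)=\sum_{v\in X}g_v$.

There is a positive vector $\alpha$ with $A\alpha=s\alpha$ and
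$$(A-\theta I)(A+tI)=\alpha\alpha^{\top}.\tag{1}$$
We call $\alpha_x$ the *weight* of $x$. Reading off entries gives
$$d_x=\alpha_x^2+\theta t,\qquad |N(x)\cap N(y)|=\alpha_x\alpha_y-(t-\theta)A_{xy}\quad(x\ne y).\tag{2}$$
If $\theta t$ and $t-\theta$ are integers, then so are all products $\alpha_x\alpha_y$. In that case all weights are integer multiples of $\sqrt\omega$, for a single squarefree positive integer $\omega$.

**Lemma 1.** *Either $\Gamma$ is complete bipartite, or $\theta=1$ and $s,t$ are integers.*

*Proof.* Suppose $\theta=0$. For nonadjacent $x,y$, (2) gives $\alpha_x\alpha_y\le\min(\alpha_x^2,\alpha_y^2)$. Hence $\alpha_x=\alpha_y$ and $N(x)=N(y)$, so $\Gamma$ is complete multipartite. For every edge $xy$ we then have
$$n=|N(x)\cup N(y)|=\alpha_x^2-\alpha_x\alpha_y+\alpha_y^2+t.$$
Choose $x,y$ with $\alpha_x<\alpha_y$, and suppose $z$ lies in a third part. Comparing $xz$ with $yz$ gives $\alpha_z=\alpha_x+\alpha_y$. Comparing $xy$ with $zy$ then gives $\alpha_y=\alpha_x+\alpha_z$, which is absurd. So $\Gamma$ is complete bipartite.

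Now suppose $\theta>0$. Recall that algebraically conjugate eigenvalues have equal multiplicities. Since $\operatorname{tr}A=0$ and $s\ge t$, the eigenvalue $-t$ is not simple. If $\theta$ were simple, then $n\ge4$ and $t$ would be an integer, giving $n>s+\theta=(n-2)t\ge n$. So $s$ is the only simple eigenvalue, and it is an integer. If $\theta=1$, then $t$ is an integer too.

If $0<\theta<1$, then $\theta$ and $-t$ are conjugate. The integer $t-\theta=2s/(n-1)$ lies in $(0,2)$, so it is $1$. Likewise $\theta t=\theta(\theta+1)=1$. By (2), $\alpha_x<\alpha_y$ implies $\alpha_x(\alpha_y-\alpha_x)\le1$. So the weights are $1$ and $2$, the degrees are $2$ and $5$, and $s\in\{3,4\}$. But then $\operatorname{tr}A^2=s^2+3s$ must be congruent to $2n=4s+2$ modulo 3, which fails for both values. ∎

From now on $\theta=1$ and $t\ge2$. By (1), $\sum_v\alpha_v^2=(s-1)(s+t)$. By (2),
$$|N(u)\cap H(v)|=2t-2-\alpha_u(\alpha_v-\alpha_u)\quad\text{for every edge }uv.\tag{3}$$

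Let $\alpha^2$ be the vector of squared weights. We have $A\mathbf 1=\alpha^2+t\mathbf 1$, so applying (1) to $\mathbf 1$ gives
$$A\alpha^2=(1-2t)\alpha^2-2t(t-1)\mathbf 1+(\alpha^\top\mathbf 1)\alpha.\tag{4}$$
Put $\kappa(\mu)=(\mu-2t)(\mu-t+1)$. A linear combination of the formulas for $A\mathbf 1$, $A\alpha$ and $A\alpha^2$ gives the following.

**Lemma 2.** *Let $\psi_v=(\alpha_v-p)(\alpha_v-q)$, where $p,q$ are real. There is a constant $L$ such that, for all $v$,*
$$\psi(N(v))=(pq+1-2t)\psi_v-\kappa(pq)+L\alpha_v .$$

## 3. A form with one positive eigenvalue

Identify vertices with standard basis vectors, and put $\langle u,v\rangle=u^\top(A-I)v$. For two vertices this is $-1$, $1$ or $0$ according as they are equal, adjacent or nonadjacent.

Write $u\equiv v$ if $(A-I)(u-v)=0$. Such a relation can be *paired* with any vector $z$ to give $\langle u,z\rangle=\langle v,z\rangle$. Suppose both sides are sums of equally many vertices. Pairing with $\alpha$ and $\mathbf 1$ then shows that **both sides have the same sum of weights and the same sum of squared weights**.

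**Lemma 3.**

(a) *$\Gamma$ does not induce the disjoint union of an edge and a connected graph on three vertices. Nor does it induce the double star with two leaves at one centre and three at the other.*

(b) *If no edge joins the disjoint edges $xp$ and $yq$, then $x+p\equiv y+q$.*

(c) *If the edges between disjoint triangles $xpp'$ and $yqq'$ are exactly the four from $\{p,p'\}$ to $\{q,q'\}$, then $2x+p+p'\equiv2y+q+q'$.*

(d) *Let $xz$ and $yr$ be edges with $y,r\in N(z)\cap H(x)$. Let $e_1,\dots,e_j\in N(y)\cap H(x)\cap H(z)\cap H(r)$ be distinct and pairwise nonadjacent. Then $j\le4$. If $j=4$, then $y+e_1+\dots+e_4\equiv r+2x+2z$.*

*Proof.* Let $f$ be the sum of two adjacent vertices, so that $\langle f,f\rangle=0$. Suppose $\langle u,f\rangle=0$, and choose $\lambda$ with $\alpha^\top(u-\lambda f)=0$. Since $A-I$ is negative semidefinite on $\alpha^\perp$,
$$\langle u,u\rangle=\langle u-\lambda f,u-\lambda f\rangle\le0,\quad\text{with equality only if }u\equiv\lambda f.$$
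In each case below, $\langle u,f\rangle=0$.

(a) For the first graph, let $f$ be the edge and $u$ the sum of the other three vertices. For the double star with centres $p,q$ and leaves $p_1,p_2,p_3,q_1,q_2$, take $f=q+q_1$ and $u=p+p_1+p_2+p_3-q_2$. Both times $\langle u,u\rangle>0$.

(b) We get $y+q\equiv\lambda(x+p)$. By (3), every edge has a third vertex adjacent to exactly one of its ends. Pairing with such vertices shows that $\lambda$ and $1/\lambda$ are positive integers.

(c) Take $f=p+p'$ and $u=2y+q+q'-2x$. Then $\langle u,u\rangle=0$, and pairing with $x$ gives $\lambda=1$.

(d) Take $f=x+z$ and $u=y-r+\sum e_i$. Then $\langle u,u\rangle=j-4$. If $j=4$, pairing with $y$ gives $\lambda=2$. ∎

## 4. Two nonadjacent vertices

Let $x,y$ be distinct nonadjacent vertices of weights $a\le b$. Put $\delta=b-a$ and
$$C=N(x)\cap N(y),\qquad P=N(x)\setminus N(y),\qquad Q=N(y)\setminus N(x).$$
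By (2), $|C|=ab$, $|P|=t-a\delta$ and $|Q|=t+b\delta$. In particular $a\delta\le t$.

Call $p\in P$ and $q\in Q$ *partners* if they are nonadjacent. Let $P'\subseteq P$ and $Q'\subseteq Q$ consist of the vertices with no partner.

**Lemma 4.**

(a) *Partners $p,q$ satisfy $x+p\equiv y+q$. They have no other partners, and they are isolated in $P$ and $Q$ respectively. If $\delta=0$ then $\alpha_p=\alpha_q$, and if $\delta>0$ then $(\alpha_p,\alpha_q)=(b,a)$.*

(b) *We have $|Q'|=|P'|+\delta(a+b)$. For $p\in P'$, $q\in Q'$ and $z\in C$,*
$$d_{P'}(p)=1+\delta(b-\alpha_p),\qquad d_{Q'}(q)=1+\delta(\alpha_q-a),\qquad d_{Q'}(z)-d_{P'}(z)=\delta\alpha_z .$$

(c) *If $P'$ has an edge $pp'$ and $Q'$ has an edge $qq'$, then $2x+p+p'\equiv2y+q+q'$, and both $P'$ and $Q'$ have maximum degree 1.*

*Proof.* (a) The relation is Lemma 3(b). Pairing it with another $q'\in Q$ gives $A_{pq'}=1+A_{qq'}$. So $q'$ is adjacent to $p$ and not to $q$. The argument for $P$ is symmetric. Comparing weights and their squares gives $\{a,\alpha_p\}=\{b,\alpha_q\}$ as multisets.

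(b) The first formula follows from (a). Let $w=(A-I)(y-x)=\mathbf 1_Q-\mathbf 1_P+x-y$. By (1), $(A+tI)w=\delta\alpha$. The entries at $p$, $q$ and $z$ read
$$|Q|-d_P(p)+1-t=\delta\alpha_p,\qquad d_Q(q)-|P|-1+t=\delta\alpha_q,\qquad d_Q(z)-d_P(z)=\delta\alpha_z.$$
Pairing the relation in (a) with $z$ shows that partners cancel in the last equation.

(c) The relation is Lemma 3(c). Pairing it with another vertex of $Q'$ shows that this vertex is adjacent to neither $q$ nor $q'$. So every edge of $Q'$ is a component of $Q'$. The same holds for $P'$. ∎

**From now on $x$ has the minimum weight $a$.** Since $\Gamma$ is nonregular, $s>d_x=a^2+t$. We write $P_y,P'_y,Q_y,Q'_y$ when $y\in H(x)$ varies.

By Lemma 4(b), $Q'_y$ has no isolated vertex. Call $y$ *exceptional* if $P'_y$ has one.

**Lemma 5.** *Let $y\in H(x)$ and $z\in P_y$. Then one of the following holds:*

(i) *$x+z\equiv y+q$ for some $q\in Q_y$;*

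(ii) *$2x+z+z'\equiv2y+q+q'$ for some $z'\in P_y$ and $q,q'\in Q_y$;*

(iii) *$z$ is isolated in $P'_y$, $\omega=1$, $\alpha_y=a+1$ and $\alpha_z=a+2$.*

*In cases (i) and (ii), $\alpha_z$ is the weight of a vertex of $H(x)$, and it equals $\alpha_y$ if $\alpha_y>a$. In all cases $\alpha_z\ge\alpha_y$.*

*Proof.* If $z$ has a partner, use Lemma 4(a). If $z$ is isolated in $P'$, then $\delta(\alpha_z-b)=1$. Both factors are positive integer multiples of $\sqrt\omega$, so (iii) holds.

Otherwise $z$ lies on an edge $zz'$ of $P'$. The graph $Q'$ is nonempty and so has an edge $qq'$. Lemma 4(c) gives (ii) and $d_{P'}(z)=1$. If $\delta>0$, this forces $\alpha_z=b$. If $\delta=0$, the relation gives $\{\alpha_z,\alpha_{z'}\}=\{\alpha_q,\alpha_{q'}\}$. ∎

For the rest of this section let $\delta>0$. The vertices of degree 1 in $Q'$ are then exactly those of weight $a$. We call them *leaves*. For $z\in C$ put
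$$I_z=Q'\setminus N(z),\qquad J_z=Q'\cap N(z).$$
Each $r\in Q'$ is adjacent to all of $P$. Hence
$$P_r=\{z\in C: r\in I_z\},\qquad |P_r|=t-a(\alpha_r-a).\tag{5}$$
By Lemma 5, all weights in $I_z$ are at most $\alpha_z$.

**Lemma 6.**

(a) *Each $I_z$ is an independent set.*

(b) *Let $r$ be a leaf with neighbour $r'\in Q'$. Then there are $z_1,z_2\in C$ of weights $b$ and $\alpha_{r'}$, adjacent to $r'$ but not to $r$, such that $2x+z_1+z_2\equiv2r+y+r'$.*

(c) *If $y$ is not exceptional, then $P'=\emptyset$ and $Q'$ is connected with $\delta(a+b)\ge3$ vertices. Moreover $|J_z|=\delta\alpha_z$ and $|I_z|=\delta(a+b-\alpha_z)$ for $z\in C$.*

*Proof.* (a) An edge $rr'$ in $I_z$ would give $x+z\equiv r+r'$. Pairing with $y$ gives $1=2$.

(b) Apply Lemma 4 to $x$ and $r$, which have equal weights. The graph $Q'_r$ contains the edge $yr'$. The graph $P'_r$ is 1-regular of the same order, so it has an edge $z_1z_2$. Lemma 4(c) gives the relation, and hence the weights. Pairing with $r'$ shows that $z_1,z_2\in N(r')$.

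(c) Suppose $Q'$ is a perfect matching. Then $P'$ is also one (possibly empty), by Lemma 4(c). Take an edge $rr'$ of $Q'$, and $z_1,z_2$ as in (b). Each $z_i$ is adjacent to exactly one end of $rr'$. By Lemmas 3(b) and 4(c), the same holds for every edge of $Q'$ and of $P'$. Lemma 4(b) now gives $\alpha_{z_1}=\alpha_{z_2}$. But these weights are $b$ and $a$.

So $Q'$ has a vertex of degree at least 2, and it is connected by Lemma 3(a). By Lemma 4(c), $P'$ has no edge, so it is empty. The sizes follow from Lemma 4(b). ∎

**Lemma 7.** *Put $D(b)=(ab-t)(s+1-t)-t(a^2+1)$. If $y$ is not exceptional, then*
$$\sum_{z\in C}\ \sum_{r\in I_z}(\alpha_z-\alpha_r)=\delta\,D(b).$$
*Every term is nonnegative, so $D(b)\ge0$ and $ab>t$.*

*Proof.* Put $k=t-a\delta$. The sets $P$ and $Q\setminus Q'$ each have $k$ vertices, of weights $b$ and $a$ respectively. So $A\alpha=s\alpha$ gives
$$\alpha(C)=sa-kb,\qquad \alpha(Q')=\delta(s+k).\tag{6}$$
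Take $a$ times the $y$-entry of (4) and subtract $b$ times its $x$-entry. This gives
$$a\,\alpha^2(Q')-\delta\,\alpha^2(C)=\delta\left[(1-2t)ab+2t(t-1)+k(a^2+ab+b^2)\right].$$
By Lemma 6(c) and (5), the double sum equals
$$\sum_{z\in C}\delta(a+b-\alpha_z)\alpha_z-\sum_{r\in Q'}(t+a^2-a\alpha_r)\alpha_r .$$
Substituting the previous two displays, we obtain
$$\delta\left[s(ab-t)-kt+(1-2t)ab+2t(t-1)\right]=\delta D(b).\qquad∎$$

## 5. The Petersen cone

**Lemma 8.** *Let $uv$ be an edge with $\alpha_u<\alpha_v$. Suppose that every vertex is adjacent to $u$ or $v$, and that all vertices of $H(v)$ have weight $\alpha_v$. Then $H(v)=\emptyset$, and $\alpha_z(\alpha_v-\alpha_z)=2t-2$ for all $z\neq v$.*

*Proof.* By (3), $|H(v)|<2t-2$. Suppose $z\in H(v)$. By (2), $z$ has $t$ neighbours in $H(v)$; let $z'$ be one. Then (3) gives $|N(z')\cap H(z)|=2t-2$. This is impossible, since $|H(z)|=|H(v)|$. The last assertion follows from (3). ∎

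Suppose every vertex of weight $a$ is adjacent to every heavier vertex. Let $u$ have weight $a$ and let $v$ have weight $b>a$. Then
$$n=|N(u)\cup N(v)|=a^2+b(b-a)+3t-1,$$
which determines $b$. So there are only two weights, and Lemma 8 applies. Thus $v$ is adjacent to all other vertices, these all have weight $a$, and $a(b-a)=2t-2$.

Put $\mu=b/a$. The entries of $A\alpha=s\alpha$ at $v$ and $u$ give
$$ab+t/\mu=s=\mu+a^2+t-1.$$
Hence $(\mu-t)(\mu+1)=0$, so $\mu=t$ and $a^2=2$.

Two adjacent vertices of $\Gamma-v$ have $3-t$ common neighbours in $\Gamma$, including $v$. So $t=2$. By (2), $\Gamma-v$ is a cubic graph on 10 vertices with no triangle or 4-cycle. It is therefore the Petersen graph, and $\Gamma$ is the Petersen cone.

## 6. The Fano graph

In the remaining case, some vertex $x$ of minimum weight $a$ has a heavier non-neighbour. **Choose $y\in H(x)$ of maximum weight $b$**, and use the notation of Section 4.

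### Step 1. No vertex of weight $b$ in $H(x)$ is exceptional.

Otherwise we may take $y$ to be exceptional. Then $\omega=\delta=1$, and some $z\in P'$ has weight $a+2$.

Apply Lemma 2 to $\psi=(\alpha-a)(\alpha-b)$. This vector is nonnegative and vanishes on $H(x)$. Subtracting the equation at $x$ from the one at $y$ gives $L=-\psi(P)\le-2$. The equation at $z$ then gives
$$0\le\psi(N(z))\le(2t-ab)(ab-t-1)-2a-2.\tag{7}$$
The right side is negative if $ab\ge2t$. It is also negative if $a\le2$, since the product is then $(2t-2)(1-t)$ or $(2t-6)(5-t)$, and both are at most 2.

Now $Q'$ has at least $2a+2$ vertices, all of degree 1 or 2. If some component is a single edge $rr'$, then $P_r$ and $P_{r'}$ are disjoint $t$-subsets of $C$, by (5) and Lemma 6(a). So $ab\ge2t$. Otherwise Lemma 3(a) shows that $Q'$ is a single path or cycle on at most six vertices, so $a\le2$. Both cases contradict (7).

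Thus Lemmas 6(c) and 7 apply to $y$. Moreover, if $H(x)$ contains an exceptional vertex, then $b\ge a+2$.

### Step 2. No weight exceeds $b$.

By Lemma 5 and Step 1, every vertex of every $P_e$, $e\in H(x)$, has weight at most $b$. Any other neighbour $v$ of $x$ is adjacent to all of $H(x)$. Then $I_v=\emptyset$, so $\alpha_v=a+b$. Suppose such a vertex $v$ exists.

Let $z\in H(v)$, so that $z\in N(x)$. We claim that $z$ lies in no $P_e$. In cases (i) and (ii) of Lemma 5, pairing with $v$ would make $z$ adjacent to $v$. In case (iii), $v\in N(e)\setminus N(z)$, and Lemma 4 for the pair $e,z$ gives $\alpha_v\le\alpha_z+1=a+3$. Hence $(a,b)=(1,3)$. Then $ab>t$ forces $t=2$, and (3) gives $|N(x)\cap H(v)|=-1$. This proves the claim.

So all vertices of $H(v)$ have weight $a+b$. By Lemma 8, $v$ is adjacent to all other vertices, $ab=2t-2$, and all other vertices have weight $a$ or $b$. In particular $t\ge3$, since $ab>t$, and
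$$n=(a+b)^2+t+1=\delta^2+9t-7.$$

Sum $(\alpha_z-a)(\alpha_z-b)=0$ over $z\ne v$. Using $\sum_{z\neq v}\alpha_z=s(a+b)$ and $\sum_z\alpha_z^2=(s-1)(s+t)$, we get
$$s^2-(n-2t)s+(2t-3)(n-1)=0.$$
Its discriminant, $(\delta^2+3t-1)^2-16(t-1)(2t-3)$, must be a square.

If $a\delta<t$, then $a^2=2t-2-a\delta\ge a\delta$, so $\delta^2\le a\delta\le t-1$. The discriminant is then at most $-16t^2+64t-44$. This forces $t=3$, and hence $a=\delta=\sqrt2$. If $a\delta=t$, then $a^2=t-2$ divides $t^2$, so $t\in\{3,4,6\}$. This leaves four cases.

| $(t,a^2,\delta^2)$ | $(3,2,2)$ | $(3,1,9)$ | $(4,2,8)$ | $(6,4,9)$ |
|---|---|---|---|---|
| discriminant | $4$ | $193$ | $121$ | $-44$ |

So either $(t,n)=(3,22)$ and $s\in\{7,9\}$, or $(t,n)=(4,37)$ and $s\in\{9,20\}$. Since $\alpha_y>a$, we have $s(a+b)>(n-1)a$, which excludes the smaller root in each case. For the larger roots, the multiplicity $(n-1+s)/(t+1)$ of $-t$ is $30/4$ or $56/5$. This is a contradiction.

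### Step 3. The only weights are $a$ and $b$.

Put $\varphi=(\alpha-a)(b-\alpha)\ge0$. It vanishes on $P$ and on $Q\setminus Q'$. So Lemma 2, applied to $-\varphi$ at $x$ and $y$, gives
$$\delta\,\varphi(C)-a\,\varphi(Q')=\delta\,\kappa(ab).\tag{8}$$

Suppose there is a weight $c$ with $a<c<b$. Then $\delta\ge2\sqrt\omega$.

**Claim.** *The set of weights is $\{1,2,3\}$ with $t=2$, or $\{2,3,4\}$, or $\{\sqrt2,2\sqrt2,3\sqrt2\}$. Moreover $x$ has no neighbour of weight $a$.*

Note that a neighbour $z$ of $x$ of weight $a$ would lie in $C$, and $I_z$ would consist of $\delta b$ leaves.

*Proof for $a=1$.* From $ab>t\ge a\delta$ we get $b=t+1$, and (8) becomes
$$\varphi(Q')=t\left(\varphi(C)+2t-2\right).\tag{9}$$
Let $r\in Q'$ have $\varphi_r>0$. Then $1<\alpha_r\le t$, so $r$ is exceptional by Lemma 7. Hence $\alpha_r=2$ and $\varphi_r=t-1=|P_r|$. By (9) there are at least $2t$ such vertices.

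Thus $\varphi(Q')$ counts the pairs $(r,z)$ with $r$ as above and $z\in P_r$. In each pair, $z$ has weight 2 or 3.

Suppose $t\ge3$. Then $|I_z|=t(t+2-\alpha_z)$ equals $t(\varphi_z+1)$ if $\alpha_z=2$, and is at most $t\varphi_z$ if $\alpha_z=3$. At least one of the $t+1$ vertices of $C$ has weight 3, since $r$ is exceptional. So $\varphi(Q')\le t(\varphi(C)+t)$, contradicting (9).

Hence $t=2$ and $b=3$. At least four of the eight vertices of $Q'$ have weight 2, so there are fewer than $\delta b=6$ leaves. This proves the claim for $a=1$.

*Proof for $a>1$.* We first show that $D(b)>0$. Otherwise all terms in Lemma 7 vanish. Then $Q'$ has no exceptional vertex, and by Lemma 6(b) it has no leaf. Lemma 7 therefore gives $D(\alpha_r)\ge0$ for all $r\in Q'$. Since $D$ is strictly increasing, all of $Q'$ has weight $b$. Each $I_z$ is nonempty, so all of $C$ has weight $b$ too. Now (8) and $ab>t$ give $ab=2t$. But then $D(b)=t(s-t-a^2)>0$, a contradiction.

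So some term in Lemma 7 is positive. There are two cases.

*Case 1: $Q'$ has a leaf $r$.* Take $r',z_1,z_2$ as in Lemma 6(b). Pairing that relation with any $e\in I_{z_1}\setminus\{r\}$ shows that $e$ is not adjacent to $r'$. By Lemma 3(d), $a\delta=|I_{z_1}|\le5$. Since $a>1$ and $\delta\ge2\sqrt\omega$, the pair $(a,\delta)$ is $(2,2)$ or $(\sqrt2,2\sqrt2)$.

*Case 2: $Q'$ has no leaf.* By Lemma 5, $\omega=1$, and the positive term comes from a vertex $z$ of weight $a+2$. All weights in $I_z$ are $a+1$ or $a+2$, and $a+1$ occurs.

Each $r\in J_z$ has at most three non-neighbours in $I_z$. Indeed, four would give $y+e_1+\dots+e_4\equiv r+2x+2z$ by Lemma 3(d). Comparing weights forces $\alpha_r=b$ and all $\alpha_{e_i}=a+1$, and then the sums of squared weights differ by 4.

Counting edges between $J_z$ and $I_z$ with Lemma 4(b) gives
$$\delta(a+2)\left(|I_z|-3\right)<(2\delta+1)|I_z|.$$
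As $|I_z|=\delta(a+\delta-2)$, this says that $(a+\delta-2)(a\delta-1)<3(a+2)$. For integers $a,\delta\ge2$, it holds only when $a=\delta=2$.

In both cases the weights are as claimed, $a\delta=4$, and $\delta b\ge8$. Suppose $z\in N(x)$ has weight $a$. By Lemma 3(d), each of the four vertices of $J_z$ is adjacent to at least $\delta b-4$ of the $\delta b$ leaves in $I_z$. So $4(\delta b-4)\le\delta b$, which is false. The claim is proved.

To finish Step 3, apply Lemma 2 to $\psi=(\alpha-c)(\alpha-b)$, which is supported on the vertices of weight $a$. Evaluate it at $x$, and at a vertex of weight $c$ having $\ell$ neighbours of weight $a$. Eliminating $L$ gives
$$a\delta\,\ell=\kappa(bc)-c\delta\,(bc+1-2t).$$

- For $\{1,2,3\}$ with $t=2$, we get $\ell=-1$.
- For $\{2,3,4\}$, we get $\ell=(t^2-13t+39)/2$, which is never an integer.
- For $\{\sqrt2,2\sqrt2,3\sqrt2\}$, we get $\ell=(t^2-11t+26)/2$. Here $4=a\delta\le t<ab=6$, so $\ell<0$.

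Each is impossible, so there are only two weights.

### Step 4. $\Gamma$ is the Fano graph.

Now $\varphi=0$, so (8) and $ab>t$ give $ab=2t$. Then $a\delta\le t$ gives $b\le2a$. Also $a\delta\ge2$, because $a=\delta=1$ would give $t=1$.

Let $Q'$ have $h$ vertices of weight $b$ and $\pi$ leaves. By (6), $h=s-3t$. Since $sa=\alpha(N(x))\le b(a^2+t)$, we have $s\le2t+b^2/2$, and so $h\le\delta b/2$. Therefore
$$\pi=\delta(a+b)-h\ \ge\ \delta(a+b/2)\ \ge\ \delta b\ \ge\ 2h.\tag{10}$$

By Lemma 6(c), every leaf is attached to a vertex of weight $b$ in $Q'$. Suppose some $r\in Q'$ carries at least three leaves. By Lemma 3(a), any other vertex of $Q'$ that carries a leaf is adjacent to $r$ and carries only one. Then $\pi\le d_{Q'}(r)=1+\delta^2<\delta b$, contradicting (10).

So each vertex of weight $b$ in $Q'$ carries exactly two leaves, and equality holds throughout (10). This gives $b=2a$, $t=a^2$ and $s=4t$. The degrees of $\Gamma$ are therefore $2t$ and $5t$. From $A\alpha=s\alpha$, the vertices of weight $a$ form an independent set $W$, and every other vertex has $2t$ neighbours in $W$.

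Take $r\in Q'$ of weight $b$. The common neighbours of $y$ and $r$ in $W$ are just the two leaves at $r$. So $y$ and $r$ are the centres of an induced double star with $2t-2$ leaves at each centre. By Lemma 3(a), $t=2$.

Thus $a^2=2$, $b^2=8$ and $s=8$. The edges between $W$ and the remaining vertices form a 4-regular bipartite graph, so the two classes have equal size. As $\sum_v\alpha_v^2=70$, each has 7 vertices. The vertices outside $W$ have degree 10, so they form a clique.

By (2), any two vertices of $W$ have two common neighbours. Hence the sets $N(v)\cap W$, for $v\notin W$, form a $2$-$(7,4,2)$ design. Their complements in $W$ are the lines of the Fano plane. So $\Gamma$ is the Fano graph, and the theorem is proved. ∎
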